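\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}{Claim}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fj}{\mathfrak{j}}
\newcommand{\fk}{\mathfrak{k}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fs}{\mathfrak{s}}
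\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Ker}{\operatorname{Ker}}

\title[Embeddings of smooth quandles]
{Embeddings of smooth quandles and regular $s$-manifolds into Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 22A30; Secondary 57K12; 22F30; 53C30}

\keywords{Smooth quandle; Regular $s$-manifold; Conjugacy class; Central extension; Quandle module}

\begin{document}

\begin{abstract}
Suzuki and Yonemura asked whether every connected transitive smooth quandle
embeds into a Lie group.
We show that the answer is no, and determine those which do.
For a regular $s$-manifold, the only obstruction comes from
the center of the universal cover of $\mathrm{SL}(2,\bR)$,
and the same obstruction governs embeddings into abstract groups.
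\end{abstract}

\maketitle

\section{Introduction}

A union of conjugacy classes in a group is a quandle
under the operation $g\rhd h=ghg^{-1}$.
This is the model for the axioms of Joyce and Matveev (\cite{Joyce}, \cite{Matveev}),
but not every quandle is of this form,
and Bardakov, Dey and Singh asked which quandles can be embedded into groups
(\cite[Question 3.1]{BDS}).

For quandles on manifolds, the corresponding model is a conjugacy class in a Lie group.
Ishikawa proved that a connected transitive smooth quandle
is a homogeneous space of a Lie group (\cite{Ishikawa}),
and Suzuki and Yonemura posed the following question (\cite[Question 1.2]{SY}).

\begin{quote}
Let $Q$ be a connected and transitive smooth quandle.
Is there a quandle homomorphism from $Q$ to a Lie group
which is an embedding of manifolds?
\end{quote}

The purpose of this paper is to answer this question,
and to give necessary and sufficient conditions for such an embedding to exist.

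\subsection{Embeddings of quandles into groups}

Embeddings into groups have been constructed for several families,
such as core quandles (\cite{Bergman}) and Alexander quandles (\cite{Akita}).
Smooth embeddings of spherical quandles into orthogonal, Spin and Pin groups
are given in \cite{SY}, and Suzuki (\cite{Suzuki}) studies
embeddings of homogeneous quandles.

The basic construction is the Cartan map.
If a quandle is presented as $G/H$, with the operation coming from an automorphism $\sigma$ of $G$,
then $gH\mapsto g\sigma(g)^{-1}$ gives a homomorphism to $G\rtimes\bZ$,
which is injective exactly when $H$ is the full fixed subgroup $G^\sigma$.
The difficulty is that this condition depends on the presentation.
When it fails for $G$, it may still hold for a central extension of $G$.
The relation between central extensions and coverings of discrete quandles
was developed by Eisermann (\cite{Eisermann}).

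\subsection{Regular $s$-manifolds, modules and infinitesimal data}

Write $s_x(y)=x\rhd y$.
A smooth quandle is a \emph{regular $s$-manifold}
if $1$ is not an eigenvalue of $d_xs_x$ for any $x$ (\cite{Kowalski}).
Symmetric spaces are examples.

Takahashi (\cite{Takahashi}) described regular modules over a regular $s$-manifold
by representations of its infinitesimal algebra.
His method is to regard a module as an extension of quandles,
to differentiate it to an extension of algebras, which is a linear object,
and then to integrate back.
The group of transvections is not functorial,
and he overcomes this by passing to a subgroup of the product of the two groups involved.

We apply this method to a homomorphism from $Q$ to a Lie group.
The subgroup of the product is then a central extension of the group of transvections of $Q$.
Its Lie algebra is governed by a finite system of linear equations,
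and the universal solution integrates to a Lie group $\Lambda(Q)$.
For a regular $s$-manifold we also use that
abelian layers of the radical behave like fibers of regular modules, and carry no obstruction.
This reduces the problem to semisimple groups.

\subsection{Main result}

Fix $q\in Q$.
Let $G$ be the universal cover of the group of transvections of $Q$,
$H$ the stabilizer of $q$ in $G$, $\fg$ and $\fh$ their Lie algebras,
and $\sigma$ the automorphism induced by $s_q$.
We write $\phi(g)=g\sigma(g)^{-1}$.
A \emph{hyperbolic triple} is an $\fsl_2$-triple $(X,A,Y)$ in $\fg$
such that the semisimple part of $\sigma$ multiplies $X$ by a real number $\lambda>1$
and $Y$ by $\lambda^{-1}$.

A hyperbolic conjugacy class in $\mathrm{PSL}(2,\bR)$ is a hyperboloid of one sheet.
Its connected coverings are quandles $\mathcal{H}_{\lambda,n}$,
where $\lambda>1$ specifies the class, $n\geq 1$ is the degree,
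and $n=0$ stands for the universal covering (Example \ref{ex_hyperboloid}).

\begin{theorem}(=Theorem \ref{thm_main})
Let $Q$ be a connected transitive smooth quandle.

(1)
Every smooth homomorphism from $Q$ to a Lie group
factors uniquely through the finite dimensional Lie group
$\Lambda(Q)=(\hat G/C)\rtimes\bZ$ of Construction \ref{const_group}.
In the notation there, $Q$ embeds into a Lie group if and only if
$\phi^{-1}(C)=\hat H$ and $\phi(\hat G)C$ is locally closed in $\hat G$.

(2)
If $Q$ is a regular $s$-manifold, the following are equivalent.
\begin{itemize}
\item[(a)] $Q$ embeds into a Lie group.
\item[(b)] $Q$ embeds into an abstract group.
\item[(c)] $\exp\pi(X-Y)$ fixes $q$ for every hyperbolic triple $(X,A,Y)$.
\item[(d)] $G^\sigma\subseteq H$.
\end{itemize}

(3)
If $d_qs_q$ is semisimple, then $Q$ embeds into a Lie group if and only if
$Q$ is a regular $s$-manifold and has no subquandle isomorphic to
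$\mathcal{H}_{\lambda,n}$ with $n\neq 1$.
\end{theorem}

In particular the question has a negative answer.
There are counterexamples on $\bR^2$ and on $S^3$,
and we list all counterexamples of dimension at most $2$ (Corollary \ref{cor_surface}).
The counterexamples themselves are not difficult,
and the substance of the theorem is that the listed obstructions are the only ones.
For instance, a connected regular $s$-manifold embeds into a Lie group
whenever it is compact, Riemannian or complex analytic (Corollary \ref{cor_positive}).
For symmetric spaces and for complex semisimple groups,
the connectedness statements behind this are classical (\cite{Koh}, \cite{Steinberg}).

Part (2) also answers the question of \cite{BDS} for connected regular $s$-manifolds,
and Corollary \ref{cor_periodic} answers it when $s_q$ has finite order.
We do not determine embeddability into abstract groups in the remaining cases.
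There it is a different problem:
Example \ref{ex_heisenberg} gives a quandle on $\bR^3$
which embeds into an abstract group and admits no smooth embedding.

\subsection{Plan of the paper}

In Section 2, we fix the notation and attach a central extension
to each homomorphism from $Q$ to a group.
In Section 3, we linearize these extensions and construct $\Lambda(Q)$.
Section 4 deals with regular $s$-manifolds and the components of $G^\sigma$.
In Section 5, we prove the main theorem and give its consequences and some examples.

\section{Smooth quandles and their groups of transvections}

Manifolds and Lie groups are finite dimensional and second countable.
Lie subgroups need not be closed.

\begin{definition}
(1)
A \emph{quandle} is a set $Q$ with an operation $x\rhd y=s_x(y)$
such that each $s_x$ is an automorphism of $(Q,\rhd)$ fixing $x$.
It is \emph{transitive} if the group generated by the $s_x$ acts transitively.
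The \emph{group of transvections} $\Tr(Q)$ is generated by the maps $s_xs_y^{-1}$.

(2)
A \emph{smooth quandle} is a manifold with a quandle operation
for which $(x,y)\mapsto(x,x\rhd y)$ is a diffeomorphism.

(3)
Groups are regarded as quandles by conjugation.
We say that $Q$ \emph{embeds into an abstract group}
if it has an injective homomorphism to a group,
and that $Q$ \emph{embeds into a Lie group}
if it has a homomorphism to a Lie group which is an immersion
and a homeomorphism onto its image.
\end{definition}

\begin{theorem}[\cite{Ishikawa}; see {\cite[\S2]{Takahashi}}]\label{thm_ishikawa}
Let $Q$ be a connected transitive smooth quandle and $q\in Q$.
Then $\Tr(Q)$ is a connected Lie group acting smoothly and transitively on $Q$,
and conjugation by $s_q$ is an automorphism of this Lie group.
If $Q$ is complex analytic, so are the group, the action and the automorphism.
\end{theorem}

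A connected regular $s$-manifold is always transitive (\cite[Proposition II.33]{Kowalski}).

From now on, $Q$ is a connected transitive smooth quandle with a base point $q$.
We write $T=\Tr(Q)$, and $G$ for its universal cover.
The stabilizers of $q$ are $T_q\subseteq T$ and $H\subseteq G$,
and the Lie algebras of $G$ and $H$ are $\fg$ and $\fh$.
The letter $\sigma$ denotes conjugation by $s_q$ on $T$,
and also the automorphisms of related groups and Lie algebras which correspond to it.
For any group with an automorphism $\sigma$, we put $\phi(g)=g\sigma(g)^{-1}$. Then
\begin{equation}\label{eq_phi}
\phi(gg')=g\phi(g')\sigma(g)^{-1},\qquad
\phi(g)=\phi(g')\iff \sigma(g^{-1}g')=g^{-1}g'.
\end{equation}

For $g\in T$ we have $s_{gq}=gs_qg^{-1}$, hence $s_{gq}s_q^{-1}=\phi(g)$.
Thus $T_q\subseteq T^\sigma$, and $\phi(T)$ generates $T$.
Since $s_q(gq)=\sigma(g)q$, the map $d_qs_q$ is induced by $\sigma$ on $\fg/\fh$.
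It follows that $Q$ is a regular $s$-manifold if and only if
$\fh$ is the generalized eigenspace of $\sigma$ for $1$.

We will use Yamabe's theorem (\cite{Yamabe}) that
an arcwise connected subgroup of a Lie group is a connected Lie subgroup.

\begin{definition}
A Lie algebra $\fe$ with an automorphism $\sigma$ is \emph{$\sigma$-generated}
if the ideal generated by $(1-\sigma)\fe$ is $\fe$.
\end{definition}

\begin{lemma}\label{lem_generated}
(1)
A connected Lie group $E$ with an automorphism $\sigma$ is generated by $\phi(E)$
if and only if $\Lie(E)$ is $\sigma$-generated.
In particular, $\fg$ is $\sigma$-generated.

(2)
If $\fe$ is $\sigma$-generated and $\sigma$ is semisimple on $\fe/\fe^\sigma$,
then $\sigma$ is semisimple on $\fe$,
and $(1-\sigma)\fe$ generates $\fe$ as a Lie algebra.
\end{lemma}

\begin{proof}
(1)
Let $\fj$ be the ideal generated by $(1-\sigma)\Lie(E)$,
and $J$ the corresponding connected subgroup.
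The subgroup generated by $\phi(E)$ is arcwise connected,
and it is normal since $g\phi(g')g^{-1}=\phi(gg')\phi(g)^{-1}$.
Its Lie algebra contains the image of $d_e\phi=1-\sigma$, so the subgroup contains $J$.
For the reverse inclusion we may assume that $E$ is simply-connected.
Then $J$ is closed and $\sigma$ acts trivially on $E/J$, so $\phi(E)\subseteq J$.

(2)
Write $\fe=\fe_1\oplus\fm$, where $\fe_1$ is the generalized eigenspace for $1$
and $\fm$ is its $\sigma$-stable complement.
Since $[\fe_1,\fm]\subseteq\fm$, the subalgebra $\fj$ generated by $\fm$ is an ideal.
The map $\sigma$ is semisimple on $\fm$, and hence on $\fj$.
It remains to show that $\fj=\fe$.

The assumption gives $(1-\sigma)\fe_1\subseteq\fe^\sigma$,
so $(1-\sigma)^2=0$ on $\fe/\fj$.
On the abelianization of $\fe/\fj$, the map $1-\sigma$ is surjective and nilpotent.
Thus $\fe/\fj$ is perfect.
On its largest semisimple quotient, $\sigma=e^{\ad v}$ with $(\ad v)^2=0$,
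and $v=0$ by the Jacobson--Morozov theorem.
This quotient is $\sigma$-generated, so it is zero. Hence $\fe/\fj=0$.
\end{proof}

\begin{construction}\label{const_cartan}
Let $G'$ be a connected Lie group with an automorphism $\sigma$
and a $\sigma$-equivariant surjection onto $T$.
Assume that the stabilizer $G'_q$ is contained in $(G')^\sigma$.
Let $\varsigma$ be the generator of $\bZ$ in $G'\rtimes_\sigma\bZ$, and define
\[
f_{G'}:Q\to G'\rtimes\bZ;\qquad gq\mapsto g\varsigma g^{-1}=\phi(g)\varsigma .
\]
This map is well-defined, smooth and $G'$-equivariant.
It is a quandle homomorphism because $(gq)\rhd(g'q)=g\sigma(g^{-1}g')q$.
By \eqref{eq_phi}, it is injective if and only if $G'_q=(G')^\sigma$,
and then it is an immersion.
\end{construction}

The next proposition adapts the construction of \cite[\S2.1]{Takahashi}
to the case where the target is a group.

\begin{proposition}\label{prop_graph}
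Let $f:Q\to L$ be a quandle homomorphism to a group.
Let $E\subseteq T\times L$ be the subgroup generated by the elements
\[
e_x=(s_xs_q^{-1},\ f(x)f(q)^{-1}),\qquad x\in Q,
\]
and let $p:E\to T$ be the projection.

(1)
The map $p$ is surjective, and its kernel is central.
For $(g,l)\in E$ and $x\in Q$, we have $lf(x)l^{-1}=f(gx)$.

(2)
Conjugation by $(s_q,f(q))$ is an automorphism $\sigma$ of $E$,
and $\sigma(e_x)=e_{q\rhd x}$.
An element of $E$ lying over $g\in T^\sigma$ is fixed by $\sigma$
if and only if $f(gq)=f(q)$.
In particular, $p^{-1}(T_q)\subseteq E^\sigma$.

(3)
If $L$ is a Lie group and $f$ is smooth,
then $E$ is a connected Lie subgroup of $T\times L$.
\end{proposition}

\begin{proof}
(1)
The elements $s_xs_q^{-1}$ generate $T$.
The formula holds for the $e_x$, because $f$ is a homomorphism, and so it holds on $E$.
If $g=1$, it says that $l$ commutes with $f(Q)$, and hence $(1,l)$ is central.

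(2)
The formula for $\sigma(e_x)$ is immediate, and it shows that $\sigma(E)=E$.
If $g\in T^\sigma$, then $(g,l)$ is fixed if and only if $l$ commutes with $f(q)$.
By (1), this means $f(gq)=f(q)$.

(3)
The map $x\mapsto e_x$ is smooth and $e_q=1$, so $E$ is arcwise connected.
\end{proof}

\begin{example}\label{ex_hyperboloid}
(1)
Let $G'$ be a connected Lie group with an automorphism $\sigma$
such that $\Lie(G')$ is $\sigma$-generated, and let $H'\subseteq(G')^\sigma$ be a closed subgroup.
Then $Q=G'/H'$ is a smooth quandle by $gH'\rhd g'H'=g\sigma(g^{-1}g')H'$.
With $q=H'$, the map $s_{gq}s_q^{-1}$ is the action of $\phi(g)$.
Thus $Q$ is transitive, and $T$ is the image of $G'$.
The map $G'\to T$ is smooth, since its graph is the Lie subgroup
given by Proposition \ref{prop_graph} for $gq\mapsto\phi(g)\varsigma$.

(2)
Let $S$ be the universal cover of $\mathrm{SL}(2,\bR)$,
and let $X,A,Y$ be the standard basis of $\fsl_2(\bR)$, so that
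\begin{equation}\label{eq_sl2}
[A,X]=2X,\qquad [A,Y]=-2Y,\qquad [X,Y]=A .
\end{equation}
The center of $S$ is infinite cyclic, generated by $m=\exp\pi(X-Y)$.
For $\lambda>1$, let $\sigma$ be conjugation by $\exp(\frac12(\log\lambda)A)$.
Then $S^\sigma=\exp(\bR A)\times\langle m\rangle$.
For $n\geq0$, we define
\[
\mathcal{H}_{\lambda,n}=S/(\exp(\bR A)\times\langle m^n\rangle).
\]
This is a regular $s$-manifold with $G=S$,
and the eigenvalues of $d_qs_q$ are $\lambda^{\pm1}$.
The quandle $\mathcal{H}_{\lambda,1}$ is a conjugacy class in $\mathrm{PSL}(2,\bR)$,
and $\mathcal{H}_{\lambda,0}$ is diffeomorphic to $\bR^2$.
\end{example}

\section{Central extensions and the universal Lie group}

Differentiating Proposition \ref{prop_graph} leads to the following notion.

\begin{definition}
An \emph{admissible extension} of $(\fg,\fh,\sigma)$
is a central extension of Lie algebras $p:\fe\to\fg$,
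together with an automorphism $\sigma$ of $\fe$
which lifts the given one and is the identity on $p^{-1}(\fh)$.
\end{definition}

There is a universal such extension.
Its construction is a variant of the exterior square of a Lie algebra (\cite{Ellis}).

\begin{construction}\label{const_algebra}
Write $\langle x\rangle$ for the class of $x\in\fg$ in $\fg/\fh$.
Let $\hat\fg$ be the quotient of the vector space $\bigwedge^2\fg\oplus\fg/\fh$
by the relations
\begin{itemize}
\item[(R1)]
$[x,y]\wedge z+[y,z]\wedge x+[z,x]\wedge y=0$,
\item[(R2)]
$x\wedge y-\sigma x\wedge\sigma y=\langle[x,y]\rangle$.
\end{itemize}
The formulas $p(x\wedge y)=[x,y]$ and $p\langle x\rangle=x-\sigma x$
define a linear map $p:\hat\fg\to\fg$.
For $a,b\in\hat\fg$, we put
\[
[a,b]=p(a)\wedge p(b),\qquad \sigma(a)=a-\langle p(a)\rangle ,
\]
and we write $\hat\fh=p^{-1}(\fh)$.
\end{construction}

\begin{lemma}\label{lem_universal}
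The Lie algebra $\hat\fg$ is a $\sigma$-generated admissible extension.
For any admissible extension $\fe$,
there is a $\sigma$-equivariant homomorphism $u:\hat\fg\to\fe$ over $\fg$.
\end{lemma}

\begin{proof}
The Jacobi identity is (R1).
The map $p$ is a homomorphism with central kernel.
It is surjective, since $\fg=[\fg,\fg]+(1-\sigma)\fg$ by Lemma \ref{lem_generated} (1).
We have $p\sigma=\sigma p$, and $\sigma$ is the identity on $\hat\fh$.
Therefore $\sigma$ is bijective, and it preserves the bracket by (R2).

The ideal $\fj$ generated by $(1-\sigma)\hat\fg$ contains all $\langle x\rangle$,
and it maps onto $\fg$.
Thus it also contains all $x\wedge y$, and $\fj=\hat\fg$.

Given $\fe$, choose lifts $\tilde x\in\fe$ of the elements $x\in\fg$, and put
\[
u(x\wedge y)=[\tilde x,\tilde y],\qquad u\langle x\rangle=\tilde x-\sigma\tilde x .
\]
By admissibility, these do not depend on the lifts,
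and the second depends only on the class of $x$ in $\fg/\fh$.
They respect (R1) and (R2).
Since $u(a)$ is a lift of $p(a)$, we obtain
$u[a,b]=[u(a),u(b)]$ and $u(a-\sigma a)=u(a)-\sigma u(a)$.
\end{proof}

\begin{construction}\label{const_group}
Let $\hat G$ be the connected and simply-connected Lie group with Lie algebra $\hat\fg$.
It maps onto $T$, and we denote by $\hat H$ the stabilizer of $q$ in $\hat G$.
Let $C$ be the smallest closed normal subgroup of $\hat G$ containing $\phi(\hat H)$.
It is stable under $\sigma$, and it maps trivially to $T$ because $T_q\subseteq T^\sigma$.
Thus Construction \ref{const_cartan} applies to $\hat G/C$. We put
\[
\Lambda(Q)=(\hat G/C)\rtimes\bZ,\qquad \iota=f_{\hat G/C}:Q\to\Lambda(Q).
\]
\end{construction}

\begin{proposition}\label{prop_universal}
For any smooth homomorphism $f:Q\to L$ to a Lie group,
there is a unique homomorphism of Lie groups $\rho:\Lambda(Q)\to L$ with $f=\rho\circ\iota$.
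\end{proposition}

\begin{proof}
Let $E$ be as in Proposition \ref{prop_graph}.
Then $\Lie(E)$ is an admissible extension.
The map $u$ of Lemma \ref{lem_universal} integrates to
a $\sigma$-equivariant homomorphism $U:\hat G\to E$ over $T$.
We have $U(\hat H)\subseteq p^{-1}(T_q)\subseteq E^\sigma$,
so $U$ is trivial on $\phi(\hat H)$, and hence on $C$.

Define $\rho$ on $\hat G/C$ as the second component of $U$, and put $\rho(\varsigma)=f(q)$.
This is a homomorphism, by the equivariance of $U$.
By Proposition \ref{prop_graph} (1),
\[
\rho(\iota(gq))=\rho(g)f(q)\rho(g)^{-1}=f(gq).
\]
Finally, $\iota(Q)$ generates $\Lambda(Q)$
by Lemmas \ref{lem_generated} (1) and \ref{lem_universal}, so $\rho$ is unique.
\end{proof}

If $\rho\circ\iota$ is an immersion or an embedding, then so is $\iota$.
Hence it is enough to test the single map $\iota$.
For immersions, the test is linear.

\begin{proposition}\label{prop_immersion}
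(1)
If $Q$ has a homomorphism to a Lie group which is an immersion,
then $\hat\fg^\sigma=\hat\fh$.
The converse holds if $Q$ is simply-connected.

(2)
The equality $\hat\fg^\sigma=\hat\fh$ holds if and only if,
for every linear form $\ell$ on $\fg$ vanishing on $\fh$,
there is a $2$-cocycle $\omega:\bigwedge^2\fg\to\bR$ such that
\[
\ell([x,y])=\omega(x,y)-\omega(\sigma x,\sigma y)\qquad(x,y\in\fg).
\]
\end{proposition}

\begin{proof}
(1)
The differential $d_q\iota$ is the map $\hat\fg/\hat\fh\to\hat\fg/\Lie(C)$
induced by $1-\sigma$. This gives the first assertion.
If $Q$ is simply-connected, then $\hat H$ is connected.
It is then fixed by $\sigma$, and $C$ is trivial.

(2)
Since $a-\sigma a=\langle p(a)\rangle$,
the equality means that $\fg/\fh\to\hat\fg$ is injective.
Equivalently, every linear form on $\fg/\fh$ comes from a linear form on $\hat\fg$.
By (R1) and (R2), the linear forms on $\hat\fg$ are the pairs $(\omega,\ell)$ in the statement.
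\end{proof}

\section{Regular $s$-manifolds and hyperbolic triples}

Let us call an automorphism $\sigma$ of a Lie algebra \emph{regular}
if it is the identity on its generalized eigenspace for $1$.
This property passes to $\sigma$-stable subalgebras and quotients,
and the fixed subalgebra of a regular automorphism maps onto that of any such quotient.

Except in the last proposition of this section, $Q$ is a connected regular $s$-manifold.
Thus $\sigma$ is regular, and $\fg=\fh\oplus\fm$
with $\fh=\fg^\sigma$ and $\fm=(1-\sigma)\fg$.
Let $\sigma=\sigma_s\sigma_u$ be the Jordan decomposition on $\fg$.
Both factors are automorphisms, and $\fg^{\sigma_s}=\fh$.

\begin{definition}
A \emph{hyperbolic triple} is a triple $(X,A,Y)$ of nonzero elements of $\fg$
which satisfies \eqref{eq_sl2}, and
$\sigma_sX=\lambda X$, $\sigma_sY=\lambda^{-1}Y$ for a real number $\lambda>1$.
We write $\fs$ for its span, and $m=\exp\pi(X-Y)$, taken in $G$ or in $T$.
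\end{definition}

Note that $A\in\fh$.
By the representation theory of $\fsl_2$,
$\Ad m$ acts as $(-1)^k$ on the eigenspace of $\ad A$ for the integer $k$.
In particular, $m^2$ is central.

\subsection{The obstruction}

The subalgebra $\fs$ need not be stable under $\sigma$,
but the following lemma is a sufficient substitute.

\begin{lemma}\label{lem_inner}
For a hyperbolic triple, there exists $w\in\fh$ such that $[w,A]=0$
and $\sigma|_\fs=e^{\ad w}|_\fs$.
The element $m\in G$ commutes with $\exp(\bR w)$ and belongs to $G^\sigma$.
\end{lemma}

\begin{proof}
The derivation $N=\log\sigma_u$ commutes with $\sigma_s$ and vanishes on $\fh$.
By Whitehead's lemma, $N|_\fs=\ad v|_\fs$ for some $v\in\fg$.
Since $X$, $A$ and $Y$ are eigenvectors of $\sigma_s$,
a comparison of eigenvalues shows that we may replace $v$ by its component in $\fh$.
Then $[v,A]=NA=0$, and $[N,\ad v]=\ad(Nv)=0$.
As $N-\ad v$ vanishes on $\fs$, it follows that $\sigma_u=e^{\ad v}$ on $\fs$.
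So we may take $w=v+\frac12(\log\lambda)A$.

From $[A,w]=0$ we get $\Ad(m)w=w$.
Therefore $\sigma(m)=\exp(w)\,m\exp(-w)=m$.
\end{proof}

\begin{proposition}\label{prop_obstruction}
Let $f:Q\to L$ be a quandle homomorphism to an abstract group.
Then $f(mq)=f(q)$ for every hyperbolic triple.
\end{proposition}

\begin{proof}
Take $p:E\to T$ as in Proposition \ref{prop_graph}, and write $Z=\Ker p$.
For commuting elements $g,g'\in T$,
let $\{g,g'\}\in Z$ be the commutator of any lifts of $g$ and $g'$.
It is multiplicative in each variable, on the centralizer of the other.
Let $S'\subseteq T$ be the connected subgroup with Lie algebra $\fs$.
It is a perfect group.

We first show that the homomorphism $\chi=\{\,\cdot\,,m^2\}:T\to Z$ is trivial.
It vanishes on every conjugate of $S'$, since these are perfect.
If $g$ centralizes $S'$, then $\{g,\,\cdot\,\}$ is a homomorphism on $S'$,
hence is trivial there, and $\chi(g)=1$.
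Now the span of $\Ad(T)\fs$ is an ideal containing $[\fs,\fg]$,
and $\fg$ is the sum of $[\fs,\fg]$ and the centralizer of $\fs$.
Thus $\chi$ vanishes on a family of one-parameter subgroups whose tangent vectors span $\fg$.
Such a family generates $T$.

Let $\tilde S$ be the commutator subgroup of $p^{-1}(S')$.
It is perfect and maps onto $S'$.
Choose $w$ as in Lemma \ref{lem_inner}.
The automorphism $\sigma$ and conjugation by a lift of $\exp w$
give two homomorphisms $\tilde S\to E$ with the same composite with $p$.
They differ by a homomorphism $\tilde S\to Z$, so they are equal.
For a lift $\tilde m\in\tilde S$ of $m$, we obtain
\[
\sigma(\tilde m)\tilde m^{-1}=\{\exp w,m\}=\{\exp(w/2),m\}^2=\{\exp(w/2),m^2\}=1 .
\]
The assertion follows from Proposition \ref{prop_graph} (2).
\end{proof}

\subsection{Components of the fixed subgroup}

We will show that the elements $m$ account for all components of $G^\sigma$.
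The following known results are used.

\begin{itemize}
\item[(F1)]
The fixed subgroup of an automorphism of a compact, connected and simply-connected Lie group
is connected (\cite[Theorem 3.4]{Borel1961}).
\item[(F2)]
A semisimple automorphism of a real Lie algebra preserves some Levi subalgebra (\cite{Mostow}).
\item[(F3)]
Let $\fl=\fk\oplus\fp$ be a Cartan decomposition of a real reductive Lie algebra,
with involution $\theta$, and let $B\in\fp$.
Let $\mathcal{F}$ be the orbit of $B$ under the group generated by $e^{\ad\fk}$,
which is a real flag manifold.
Choose a closed Weyl chamber containing $B$.
Then $\pi_1(\mathcal{F},B)$ is generated by the loops
\[
t\mapsto e^{t\ad(X_\alpha-Y_\alpha)}B\qquad(0\leq t\leq\pi).
\]
Here $\alpha$ runs over the simple restricted roots of multiplicity one with $\alpha(B)>0$,
and $X_\alpha\in\fl_\alpha$, $Y_\alpha=-\theta X_\alpha$ are normalized to satisfy \eqref{eq_sl2}.
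These loops are the closures of the $1$-cells
in the Bruhat cell decomposition of $\mathcal{F}$ (\cite{DKV}, \cite{Wiggerman}).
\end{itemize}

\begin{proposition}\label{prop_components}
The group $G^\sigma$ is generated by its identity component
and the elements $m$ attached to hyperbolic triples.
\end{proposition}

\begin{proof}
Let $R$ be the radical of $G$.
Both $R$ and $\bar G=G/R$ are simply-connected.
We write $\bar\fg=\Lie(\bar G)$.

\begin{claim}\label{claim_radical}
The group $R^\sigma$ is connected.
\end{claim}

\begin{proof}
We use induction on the derived length of $R$.
The last nontrivial term $V$ of the derived series is a closed vector group,
and $R/V$ is simply-connected.
The automorphism $\sigma$ is linear on $V$,
so the kernel $V^\sigma$ of $R^\sigma\to(R/V)^\sigma$ is connected.
By regularity this map is surjective on Lie algebras,
and its target is connected by induction.
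Thus it is surjective, and $R^\sigma$ is connected.
\end{proof}

\begin{claim}\label{claim_semisimple}
The automorphism $\sigma$ is semisimple on $\bar\fg$.
\end{claim}

\begin{proof}
On $\bar\fg$ we have $\sigma_u=e^{\ad v}$ with a nilpotent element $v\in\bar\fg^{\sigma_s}$.
By regularity, $v$ commutes with $\bar\fg^{\sigma_s}$.
Being nilpotent, $v$ is then orthogonal to $\bar\fg^{\sigma_s}$ for the Killing form.
This form is nondegenerate on $\bar\fg^{\sigma_s}$, so $v=0$.
\end{proof}

By the real Jordan decomposition, we can write $\sigma=\epsilon\, e^{\ad B}$ on $\bar\fg$.
Here $\epsilon$ generates a relatively compact group of automorphisms,
$\ad B$ is diagonalizable over $\bR$, and $\epsilon B=B$.
Choose a Cartan involution $\theta$ of $\bar\fg$ commuting with $\epsilon$.
The subalgebra $\fl=\bar\fg^\epsilon$ is $\theta$-stable and reductive.
After conjugating $\theta$ by an element of the group generated by $e^{\ad\fl}$,
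we may assume that $\theta B=-B$.
Let $\bar G=K\exp\bar\fp$ be the Cartan decomposition.

\begin{claim}\label{claim_flag}
The group $\bar G^\sigma$ is generated by its identity component
and the elements $m_\alpha=\exp\pi(X_\alpha-Y_\alpha)$,
for $\alpha$ as in {\rm(F3)}.
\end{claim}

\begin{proof}
If $g\in\bar G^\sigma$, then $\Ad g$ commutes with $\sigma$, hence with $\ad B$.
It follows that $\bar G^\sigma$ is the centralizer of $B$ in $\bar G^\epsilon$.
This group is $\theta$-stable.
By the uniqueness of the Cartan decomposition,
it is the product of the centralizer $K^\epsilon_B$ of $B$ in $K^\epsilon$
and the exponential of a linear subspace of $\bar\fp$.

The group $K$ is connected and simply-connected.
It is the direct product of its commutator subgroup, which is compact and simply-connected,
and a vector group. Both factors are $\epsilon$-stable.
So $K^\epsilon$ is connected by (F1), and $K^\epsilon/K^\epsilon_B=\mathcal{F}$.
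The boundary map $\pi_1(\mathcal{F},B)\to\pi_0(K^\epsilon_B)$ is therefore surjective.
It sends the loops in (F3) to the classes of the $m_\alpha$.
\end{proof}

We have $\sigma X_\alpha=e^{\alpha(B)}X_\alpha$ and $\sigma Y_\alpha=e^{-\alpha(B)}Y_\alpha$,
with $\alpha(B)>0$.
Choose a $\sigma_s$-stable Levi subalgebra of $\fg$ by (F2).
By Claim \ref{claim_semisimple}, its projection to $\bar\fg$ intertwines $\sigma_s$ and $\sigma$.
Thus $X_\alpha$ and $Y_\alpha$ lift to members of a hyperbolic triple,
and the corresponding element $m$ is a lift of $m_\alpha$.
It lies in $G^\sigma$ by Lemma \ref{lem_inner}.

Let $G_1\subseteq G^\sigma$ be the subgroup generated by the identity component and all the elements $m$.
By regularity, the identity component of $G^\sigma$ maps onto that of $\bar G^\sigma$.
Hence $G_1$ maps onto $\bar G^\sigma$ by Claim \ref{claim_flag}.
It contains the kernel $R^\sigma$ of $G^\sigma\to\bar G^\sigma$ by Claim \ref{claim_radical}.
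So $G_1=G^\sigma$.
\end{proof}

\subsection{Construction of an embedding}

A conjugacy class in a Lie group need not be locally closed,
so an injective homomorphism is not automatically an embedding.
The following proof takes care of this point.

\begin{proposition}\label{prop_embedding}
Assume that $Q$ is a regular $s$-manifold or that $\fg$ is semisimple.
If $G^\sigma\subseteq H$, then $Q$ embeds into the Lie group $(G/\phi(H))\rtimes\bZ$.
\end{proposition}

\begin{proof}
The set $\phi(H)$ lies in the kernel of $G\to T$, which is discrete and central.
By \eqref{eq_phi}, $\phi|_H$ is a homomorphism.
Thus $\phi(H)$ is a $\sigma$-stable discrete central subgroup,
and $G'=G/\phi(H)$ is a covering of $T$.
Again by \eqref{eq_phi},
\[
\phi^{-1}(\phi(H))=HG^\sigma=H .
\]
So $G'_q=(G')^\sigma$, and $f=f_{G'}$ is an injective immersion.

\begin{claim}\label{claim_closed}
If $g_n\in T$ and $\phi(g_n)\to1$, then there are $u_n\to1$ in $T$
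such that $\phi(g_n)=\phi(u_n)$ for large $n$.
\end{claim}

\begin{proof}
Suppose first that $\fg$ is semisimple.
Then $\Ad T$ is the identity component of the real algebraic group $\mathrm{Aut}(\fg)$,
so the conjugacy class of $\sigma$ under $\Ad T$ is an embedded submanifold.
Hence $\Ad\phi(g_n)=\Ad\phi(u_n)$ with $u_n\to1$.
The claim follows because $T\to\Ad T$ is a covering.

Now suppose that $Q$ is regular. The map
\[
\fm\times\fh\to T;\qquad(x,\xi)\mapsto\exp(x)\exp(\xi)\sigma(\exp x)^{-1}
\]
is a local diffeomorphism at $0$.
For large $n$ we can therefore write $\phi(g_n)=u_n\exp(\xi_n)\sigma(u_n)^{-1}$,
with $u_n\to1$ and $\xi_n\to0$ in $\fh$.
Then $\exp\xi_n=\phi(u_n^{-1}g_n)$, and we have to show that $\xi_n=0$ for large $n$.

Let $\mathcal{G}$ be the Zariski closure of $\Ad T$ in $\mathrm{GL}(\fg_\bC)$,
and $\fa$ its Lie algebra.
The automorphism $\sigma$ acts on $\mathcal{G}$ by conjugation.
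We have $[\fa,\fa]\subseteq\ad\fg_\bC$ (\cite[Corollary 7.9]{BorelLAG}).
On the abelianization of $\mathcal{G}$, the map $\phi$ is an endomorphism of algebraic groups.
Its image is closed, and contains the image of $T$ because $\phi(T)$ generates $T$.
So it is surjective, and $1-\sigma$ is invertible on $\fa/[\fa,\fa]$.
The generalized eigenspace of $\sigma$ in $\fa$ for $1$ is thus $\ad\fh_\bC$,
on which $\sigma$ is trivial. Hence
\[
(1-\sigma)\fa\cap\ad\fh=0 .
\]

The set $\phi(\mathcal{G})$ is an orbit of an algebraic action of $\mathcal{G}$.
It is therefore an embedded submanifold, with tangent space $(1-\sigma)\fa$ at the identity.
The map $\ad$ is injective on $\fh$, since $T$ acts effectively on $Q$.
It follows that $e^{\ad\xi}\notin\phi(\mathcal{G})$ for all small nonzero $\xi\in\fh$.
As $e^{\ad\xi_n}\in\phi(\mathcal{G})$, we get $\xi_n=0$ for large $n$.
\end{proof}

Suppose that $f(g_nq)\to f(q)$ with $g_n\in G'$, that is, $\phi(g_n)\to1$ in $G'$.
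Take $u_n$ as in Claim \ref{claim_closed} and lift them to elements of $G'$ tending to $1$.
The sequences $\phi(g_n)$ and $\phi(u_n)$ tend to $1$ in $G'$ and eventually have the same image in $T$,
so they are eventually equal.
By the injectivity of $f$, we have $g_nq=u_nq\to q$.
Thus the inverse of $f$ is continuous at $f(q)$, and by equivariance it is continuous everywhere.
\end{proof}

\section{Main theorem}

We can now assemble the results of the previous sections.

\begin{theorem}\label{thm_main}
Let $Q$ be a connected transitive smooth quandle.

(1)
Every smooth homomorphism from $Q$ to a Lie group
factors uniquely through the finite dimensional Lie group
$\Lambda(Q)=(\hat G/C)\rtimes\bZ$ of Construction \ref{const_group}.
In the notation there, $Q$ embeds into a Lie group if and only if
$\phi^{-1}(C)=\hat H$ and $\phi(\hat G)C$ is locally closed in $\hat G$.

(2)
If $Q$ is a regular $s$-manifold, the following are equivalent.
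\begin{itemize}
\item[(a)] $Q$ embeds into a Lie group.
\item[(b)] $Q$ embeds into an abstract group.
\item[(c)] $\exp\pi(X-Y)$ fixes $q$ for every hyperbolic triple $(X,A,Y)$.
\item[(d)] $G^\sigma\subseteq H$.
\end{itemize}

(3)
If $d_qs_q$ is semisimple, then $Q$ embeds into a Lie group if and only if
$Q$ is a regular $s$-manifold and has no subquandle isomorphic to
$\mathcal{H}_{\lambda,n}$ with $n\neq 1$.
\end{theorem}

\begin{proof}
(1)
The first assertion is Proposition \ref{prop_universal}.
It shows that $Q$ embeds into a Lie group if and only if $\iota$ is an embedding.
By Construction \ref{const_cartan},
$\iota$ is an injective immersion if and only if $\phi^{-1}(C)=\hat H$.
Its image is an orbit of $\hat G/C$,
and an orbit of a Lie group is an embedded submanifold if and only if it is locally closed.
The latter is the stated condition on $\phi(\hat G)C$.

(2)
Clearly (a) implies (b), and (b) implies (c) by Proposition \ref{prop_obstruction}.
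The identity component of $G^\sigma$ has Lie algebra $\fh$, so it lies in $H$.
Hence (c) implies (d) by Proposition \ref{prop_components}.
Finally, (d) implies (a) by Proposition \ref{prop_embedding}.

(3)
Suppose that $Q$ embeds into a Lie group.
Then $\hat\fg/\hat\fg^\sigma=\hat\fg/\hat\fh\cong T_qQ$ by Proposition \ref{prop_immersion}.
By Lemmas \ref{lem_generated} (2) and \ref{lem_universal}, $\sigma$ is semisimple on $\hat\fg$.
So $1$ is not an eigenvalue on $\hat\fg/\hat\fg^\sigma$, and $Q$ is regular.
For $n\neq1$, the quandle $\mathcal{H}_{\lambda,n}$ violates (d),
so it does not embed into any group and cannot be a subquandle of $Q$.

Conversely, suppose that $Q$ is regular and does not embed into a Lie group.
By (2), there is a hyperbolic triple with $mq\neq q$.
By Lemma \ref{lem_generated} (2), $\sigma=\sigma_s$ on $\fg$.
Hence the triple defines a $\sigma$-equivariant homomorphism $S\to T$,
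where $S$ and its automorphism are as in Example \ref{ex_hyperboloid} (2).
The kernel of this homomorphism is central.
If $g\in S$ fixes $q$, then $\phi(g)$ lies in the kernel.
Thus $\Ad g$ commutes with $\sigma$, so $\Ad(g)A=A$ and $g\in S^\sigma$.
The stabilizer of $q$ in $S$ contains $\exp(\bR A)$ and does not contain $m$.
It is therefore $\exp(\bR A)\times\langle m^n\rangle$ with $n\neq1$,
and the orbit $Sq$ is a subquandle isomorphic to $\mathcal{H}_{\lambda,n}$.
\end{proof}

\subsection{Consequences}

\begin{corollary}\label{cor_positive}
A connected regular $s$-manifold $Q$ embeds into a Lie group in each of the following cases.
\begin{enumerate}
\item
$d_qs_q$ has no real eigenvalue greater than $1$.
This holds if $s_q$ has finite order or preserves a Riemannian metric.
\item
$\Tr(Q)$ is solvable.
\item
$Q$ is compact.
\item
$Q$ is complex analytic. In this case the embedding can be taken to be holomorphic.
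\end{enumerate}
\end{corollary}

\begin{proof}
In cases (1) and (2) there is no hyperbolic triple.

In case (3), let $\bar\fg$ be the quotient of $\fg$ by its radical.
The conjugacy class of $\sigma$ under $T$ in $\mathrm{Aut}(\bar\fg)$
is a continuous image of $Q$, so it is compact.
A hyperbolic triple would map injectively to $\bar\fg$,
where $\sigma=\sigma_s$ by Claim \ref{claim_semisimple}.
It would give the unbounded family of conjugates
$e^{t\ad X}\sigma e^{-t\ad X}=e^{t(1-\lambda)\ad X}\sigma$.
So there is no such triple.

In case (4), a hyperbolic triple defines a homomorphism $\mathrm{SL}(2,\bC)\to G$.
Thus $m=\exp(\pi iA)$, and $iA\in\fh$, so that (c) holds.
The embedding of Proposition \ref{prop_embedding} is holomorphic.
\end{proof}

\begin{corollary}\label{cor_periodic}
If $s_q$ has finite order, then the following are equivalent:
$Q$ embeds into a Lie group; $Q$ embeds into an abstract group; $Q$ is a regular $s$-manifold.
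In particular, a connected transitive smooth involutory quandle embeds into a group
if and only if it is a symmetric space.
\end{corollary}

\begin{proof}
By Corollary \ref{cor_positive}, it suffices to show that
$Q$ is regular if there is an injective homomorphism $f$ to a group.
Let $s_q^k=id$, and take $E$ as in Proposition \ref{prop_graph}.
Then $\sigma^k$ fixes the generators $e_x$, so it is trivial on $E$.
For $g\in T^\sigma$ with a lift $\tilde g$, put $c(g)=\sigma(\tilde g)\tilde g^{-1}$.
Since $\Ker p$ is central and fixed by $\sigma$,
this defines a homomorphism $c:T^\sigma\to\Ker p$ with $c(g)^k=1$.
For $\xi\in\fg^\sigma$, we get $c(\exp\xi)=c(\exp(\xi/k))^k=1$.
By Proposition \ref{prop_graph} (2), $\exp\xi$ fixes $q$.
Thus $\fg^\sigma=\fh$, and $Q$ is regular because $\sigma$ is semisimple.
\end{proof}

\begin{corollary}\label{cor_semisimple}
If $\Tr(Q)$ is semisimple, then $Q$ embeds into a Lie group if and only if $G^\sigma\subseteq H$.
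\end{corollary}

\begin{proof}
The central extension $\hat\fg$ is the direct sum of $[\hat\fg,\hat\fg]\cong\fg$ and $\Ker p$.
It is $\sigma$-generated and $\sigma$ is trivial on $\Ker p$, so $\Ker p=0$.
Thus $\hat G=G$ and $C=\phi(H)$, and $\phi^{-1}(C)=HG^\sigma$.
Now apply Theorem \ref{thm_main} (1) and Proposition \ref{prop_embedding}.
\end{proof}

\begin{corollary}\label{cor_surface}
Assume that $\dim Q\leq2$.
Then $Q$ fails to embed into a Lie group if and only if $Q\cong S/H$,
where $S$ is the universal cover of $\mathrm{SL}(2,\bR)$,
$\sigma$ is conjugation by $\exp v$ for a nonzero hyperbolic or nilpotent element $v$,
and $H$ is a proper open subgroup of $S^\sigma$.
In other words, the counterexamples are the nontrivial connected coverings
of the hyperbolic and parabolic conjugacy classes of $\mathrm{PSL}(2,\bR)$.
\end{corollary}

\begin{proof}
These quandles do not embed, by Corollary \ref{cor_semisimple}.
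Conversely, suppose that $Q$ does not embed.
We first show that $\fg=\fsl_2(\bR)$ and $\sigma=e^{\ad v}$ with $v$ as stated.

If $Q$ is regular, there is a hyperbolic triple.
Then $d_qs_q$ has the distinct eigenvalues $\lambda^{\pm1}$.
By Lemma \ref{lem_generated} (2), $\fg$ is generated by $X$ and $Y$, as required.

Suppose that $1$ is an eigenvalue of $d_qs_q$.
If $d_qs_q$ were semisimple, the same lemma would show that
$\fg$ is generated by a subspace of dimension less than $\dim Q$.
This subspace has dimension at most $1$, so it would be equal to $\fg$, which is impossible.
Hence $\dim Q=2$ and $\sigma$ is unipotent.
Then $\fg$ is perfect, since it is $\sigma$-generated.
On its semisimple quotient $\bar\fg$ we have $\sigma=e^{\ad v}$ with $v\neq0$ nilpotent.
The image of $\fh$ centralizes $v$, so $\ad v$ has rank at most $2$.
An $\fsl_2$-subalgebra containing $v$ therefore acts trivially on an invariant complement,
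and is an ideal.
It is all of $\bar\fg$, because $\bar\fg$ is $\sigma$-generated.
The image of $\fh$ now has codimension at least $2$, so $\fh$ contains the radical of $\fg$.
As the action is effective, the radical is zero.

In both cases $G=S$.
For $h\in H$, the element $\phi(h)$ is central,
so $\Ad h$ commutes with $e^{\ad v}$ and fixes $v$.
Thus $H\subseteq S^\sigma$. It is open for dimension reasons,
and proper by Corollary \ref{cor_semisimple}.
\end{proof}

Let us also return to modules.
A linear quandle module over $Q$ is a vector bundle $\mathcal{A}\to Q$ with a quandle structure
$(x,a)\rhd(y,b)=(x\rhd y,\eta_{xy}(b)+\tau_{xy}(a))$, where $\eta_{xy}$ and $\tau_{xy}$ are linear.
If $Q$ is a regular $s$-manifold and $1-\eta_{qq}$ is invertible, the module is called regular,
and $\mathcal{A}$ is again a regular $s$-manifold (\cite[\S3, \S5]{Takahashi}).

\begin{corollary}
The total space of a regular module over a connected regular $s$-manifold $Q$
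embeds into a Lie group if and only if $Q$ does.
\end{corollary}

\begin{proof}
The zero section gives one implication.
For the other, take $(q,0)$ as the base point of $\mathcal{A}$,
and let $G_{\mathcal{A}}$ be the universal cover of $\Tr(\mathcal{A})$.
The projection induces a $\sigma$-equivariant homomorphism $G_{\mathcal{A}}\to G$
compatible with the actions (\cite[\S2.1]{Takahashi}).
If $g\in G_{\mathcal{A}}^\sigma$, its image lies in $G^\sigma\subseteq H$,
so $g(q,0)=(q,b)$ for some $b$.
This point is fixed by $s_{(q,0)}$, hence $\eta_{qq}(b)=b$ and $b=0$.
Thus $\mathcal{A}$ satisfies (d).
\end{proof}

\subsection{Examples}

\begin{example}
Let $Q=S^3$ be the group of unit quaternions, with
\[
x\rhd y=x\,\mathbf{i}\,x^{-1}y\,\mathbf{i}^{-1}.
\]
This is Example \ref{ex_hyperboloid} (1) with $H'=1$ and $\sigma$ the conjugation by $\mathbf{i}$.
So $Q$ is a compact, simply-connected, transitive and involutory smooth quandle.
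Since $\sigma$ has the eigenvalue $1$,
Corollary \ref{cor_periodic} shows that $Q$ does not embed into any group.
Quandles of this kind on $\mathrm{SU}(2)$ were used by Clark and Saito
to define knot invariants (\cite{CS}).
\end{example}

\begin{example}
Let $P$ be the conjugacy class of $g_0=\mathrm{diag}(1,\alpha)$ in $\mathrm{GL}(2,\bC)$,
where $\alpha\neq0,1$.
In \cite[\S3]{Takahashi}, the bundle $\mathcal{A}=P\times\bC^2$ is made into a module by
\[
(g,a)\rhd(h,b)=(ghg^{-1},\,a+g(b-a)).
\]
The transvection $s_{(g,a)}s_{(g,0)}^{-1}$ is the translation by $(1-g)a$,
and these vectors span $\bC^2$.
Since $P$ is transitive, so is $\mathcal{A}$.
The differential of the symmetry at $(g_0,0)$ is semisimple,
with eigenvalues $\alpha,\alpha^{-1},1,\alpha$.
Thus $\mathcal{A}$ does not embed into a Lie group, although $P$ does.
This shows that the regularity assumptions in
Corollary \ref{cor_positive} (4) and in the last corollary cannot be dropped.
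\end{example}

\begin{example}\label{ex_heisenberg}
Let $t\in\bR\setminus\{0,1\}$.
Consider $M=\bR^5$ with the multiplication
\[
(x_1,x_2,y,z_1,z_2)(x_1',x_2',y',z_1',z_2')
=(x_1+x_1',\,x_2+x_2',\,y+y',\,z_1+z_1'+x_1y',\,z_2+z_2'+x_2y')
\]
and the automorphism
\[
\sigma(x_1,x_2,y,z_1,z_2)=(tx_1,\,t(x_1+x_2),\,t^{-1}y,\,z_1,\,z_1+z_2).
\]
Its Lie algebra is $\sigma$-generated, and $M^\sigma$ is the $z_2$-axis.
The quandle $Q'_t=M/M^\sigma$ embeds into $M\rtimes\bZ$,
the image being an orbit of a real algebraic group.
However, $Q'_t$ is not regular.
Its group of transvections is $M/M^\sigma$, which is simply-connected and acts freely,
so $G^\sigma\not\subseteq H$.
Thus the extension $\hat\fg$ is really needed in Theorem \ref{thm_main} (1).

Now let $Q_t$ be the Heisenberg group with the coordinates $(x_1,y,z_1)$,
regarded as a quandle by the automorphism $(tx_1,t^{-1}y,z_1)$ and $H'=1$.
It is transitive, and $d_qs_q$ is semisimple with the eigenvalue $1$.
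By Theorem \ref{thm_main} (3), it does not embed into a Lie group.
On the other hand, if $t$ is transcendental,
there is a derivation $\partial$ of the field $\bR$ with $\partial t=t$.
The discontinuous map
\[
(x_1,y,z_1)\mapsto(x_1,\partial x_1,y,z_1,0)M^\sigma
\]
is then an injective $\sigma$-equivariant group homomorphism to $M/M^\sigma$.
(The use of derivations to produce such homomorphisms goes back to \cite{BT}.)
So $Q_t$ is isomorphic to a subquandle of $Q'_t$, and it embeds into an abstract group.
In contrast, $Q_{-1}$ does not embed into any group, by Corollary \ref{cor_periodic}.
\end{example}

\end{document}
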